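# Classification of Galois canonical covers of singular surfaces of minimal degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Galois canonical covers of singular surfaces of minimal degree, with no restriction on the degree or on the group. Exactly seven groups occur: $\mathbf Z_2$, $\mathbf Z_3$, $\mathbf Z_4$, $\mathbf Z_2^2$ and the dihedral groups of orders $6$, $10$ and $12$. For each group we determine all possible values of $p_g$ and $q$ and describe the covers. We also classify the quadruple canonical covers of these surfaces without assuming them to be Galois. The main tool is an orthogonal vector bundle attached to the cover.

## Introduction

A singular surface of minimal degree is a cone $W=S(0,e)=\mathbf P(1,1,e)$ over a rational normal curve of degree $e\ge2$. Its canonical covers of degrees $2$ and $3$ are known from the work of Horikawa, Konno, and Mendes Lopes and Pardini ([Ho1], [Ho2], [Ko], [MP1]). Gallego and Purnaprajna [GP2] classified the Galois covers of degree $4$, having treated smooth targets in [GP1]. They found that $e=2$ and $q=0$, and asked whether a canonical cover of a cone can have degree greater than $4$.

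A surface of Gleissner, Pignatelli and Rito [GPR, §6], whose canonical morphism has degree $12$ onto the quadric cone, shows that it can. Mendes Lopes, Pardini and Pignatelli [MPP] restrict the covers of odd degree. Dorothée and Gallego [DG] classify the abelian covers of degree at most $8$ of smooth surfaces of minimal degree, and announce a classification by Dorothée for singular targets. The abelian part of our result overlaps with that announcement. The non-abelian case appears not to have been treated.

In the statement, $x_0,x_1,y$ are coordinates on $W$ of degrees $1,1,e$, and $D_m$ is the dihedral group of order $2m$.

**Theorem.** *Let $\varphi:X\to W=S(0,e)$ be a canonical cover of degree $n$.*

*If $n\le4$, or if $\varphi$ is Galois with abelian group, then $X$ is regular and is one of the following:*

1) *a hypersurface $X_{4e+4}\subset\mathbf P(1,1,e,2e+2)$, with $n=2$ and $e\le4$;*

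2) *a hypersurface $X_{3e+3}\subset\mathbf P(1,1,e,e+1)$, with $n=3$ and $e\le3$;*

3) *a complete intersection $X_{6,6}\subset\mathbf P(1,1,2,3,3)$, with $n=4$ and $e=2$.*

*If $\varphi$ is Galois with non-abelian group $G$, then one of the following holds:*

4) *$G=S_3$, $q=0$ and $e\le3$. The cover is the Galois closure of the triple cover $T\to W$ defined by*
$$y\xi_0=x_0^{e-1}\xi_1+x_1\xi_2,\qquad \Phi=0,$$
*where $\xi_0,\xi_1,\xi_2$ have degrees $0,1,e-1$, and $\Phi$ has degree $e+1$ and is a cubic form in the $\xi_j$.*

5) *$G=S_3$, $q=2$ and $e=2$. The cover is the Galois closure of the pullback of $\{(p,l):p\in E\cap l\}\to\check{\mathbf P}^2$ by $(x_0^2:x_1^2:y)$, where $E$ is a smooth plane cubic.*

6) *$G=D_5$, $q=0$ and $e\le4$. The surface $X$ is a regular cyclic quintuple cover of a surface in 1), branched only at singular points, of types $A_{5k_j-1}$ with $\sum k_j=2e+6$.*

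7) *$G=D_6$, $q=0$ and $e=2$. The cover is obtained from a cover in 4) whose branch curve is $f_1f_2=0$, with $\deg f_1=\deg f_2=6$, by adjoining $\sqrt{f_1}$. Moreover $H^0(T,\mathcal O_T(\Gamma)(-1))=0$, where $\Gamma$ is the ramification curve over $f_1=0$.*

*Conversely, these constructions give canonical covers, provided that in 1)–3) $X$ is finite over $W$ with canonical singularities, and that in 4)–7) the branch curve is admissible (Definition 1.2). The invariants of the Galois covers are exactly the following, and all of them occur:*

| $G$ | $\mathbf Z_2$ | $\mathbf Z_3$ | $\mathbf Z_4$, $\mathbf Z_2^2$ | $S_3$ | $S_3$ | $D_5$ | $D_6$ |
|---|---|---|---|---|---|---|---|
| $n$ | 2 | 3 | 4 | 6 | 6 | 10 | 12 |
| $p_g=e+2$ | 4, 5, 6 | 4, 5 | 4 | 4, 5 | 4 | 4, 5, 6 | 4 |
| $q$ | 0 | 0 | 0 | 0 | 2 | 0 | 0 |

So the inequality $n+e\le6$ and the regularity observed in [GP2] hold for all abelian covers, but both fail for Galois covers in general. The sharp bounds for Galois covers are $n\le12$, $p_g\le6$ and $q\le2$. We do not determine the irreducible components of the families 6) and 7), nor do we classify non-Galois covers of degree at least $5$.

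Instead of resolving the vertex as in [GP2], we treat it as an orbifold point. The cover is then flat, and duality splits off an orthogonal bundle $V$ of rank $n-2$ (Section 2; compare [DG, §1] for smooth targets). When $V$ is trivial, the singularities over the vertex force 1)–3) (Section 3). In Section 4 we combine $V$ with Miyaoka's inequality and a fixed point count modelled on Mukai's [Mu]. Section 5 contains the examples.

Raising the canonical degree by covers branched only at singular points is a known device (see [Be], [Ri]). The triple cover of $\check{\mathbf P}^2$ in 5) is that of [BL], which is used for degree $6$ canonical maps in [MP2, §4.1]. For the surfaces in 3) see [Ol], and for dihedral covers in general see [CP].

## 1. Background material

**Convention.** We work over $\mathbf C$.

**Notation.** Let $S=\mathbf C[x_0,x_1,y]$, so that $W=\operatorname{Proj}S$, and let $w$ be the vertex.

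A *bundle* is a $\mathbf G_m$-equivariant vector bundle on $\operatorname{Spec}S\setminus\{0\}$, and $H^i$ denotes the degree $0$ part of its cohomology. Every line bundle is some $\mathcal O(m)$, we have $H^1(\mathcal O(m))=0$, and Serre duality holds with $\mathcal O(-e-2)$. On a ruling $\Lambda=\mathbf P(1,e)$ every bundle splits, and $\chi(\mathcal O_\Lambda(m))=\lfloor m/e\rfloor+1$.

The *vertex chart* is the plane $y=1$ with its action of $\mu_e$. We write $r(F)$ for the dimension of the $\mu_e$-invariant part of the fiber of $F$ at the origin of this chart.

**Definition 1.1.** A *canonical cover* $\varphi:X\to W$ is the canonical morphism, with image $W$, of a normal projective surface $X$ with canonical singularities and with $K_X$ ample and base-point-free.

If $n=\deg\varphi$, then $K_X^2=ne$ and $p_g=e+2$. Also $K_X\sim eL$, where $L$ is the pullback of a ruling.

**Definition 1.2.** A form $f\in S_{4e+4}$ is *admissible* if the curve $f=0$ is reduced and has only simple (ADE) singularities in the three charts $x_0=1$, $x_1=1$, $y=1$.

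A normal finite cover of a canonical surface singularity which is étale in codimension $1$ is canonical. A Gorenstein finite quotient of a canonical surface singularity is also canonical. Together with adjunction this gives:

**Lemma 1.3.** *The surface $X_f:\ z^2=f$ is a canonical cover of $W$ if and only if $f$ is admissible. In that case let $X\to X_f$ be finite and étale in codimension $1$, with $X$ normal and irreducible. Then $X\to W$ is a canonical cover if and only if $p_g(X)=e+2$.*

We use three further results.

**(1.4)** Suppose that $X$ has $s$ singular points. In Miyaoka's inequality [My], $K^2\le3\big(c_2-\sum(\mu+1-1/|\pi_1^{\rm loc}|)\big)$ on the minimal resolution, each of them contributes at least $3/2$ to the sum. Hence
$$ne\le 9(e+3-q)-\tfrac98s .$$

**(1.5)** By [Mi], flat triple covers with trace zero module $\mathcal E$ correspond to sections $\Phi$ of $\operatorname{Sym}^3\mathcal E^\vee\otimes\det\mathcal E$. The branch divisor is the discriminant of $\Phi$. If $\Phi$ vanishes nowhere, the cover is the divisor $\Phi=0$ in the associated $\mathbf P^1$-bundle.

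**(1.6)** Suppose that a smooth projective surface is fibered over $\mathbf P^1$ with connected fibers, each having a component of multiplicity one. Then the fundamental group of a general fiber surjects onto that of the surface [No, Lemma 1.5].

## 2. The orthogonal bundle of a canonical cover

Let $\varphi$ be a canonical cover. The normal graded ring $R=\bigoplus H^0(X,mL)$ is finite over $S$ and Cohen–Macaulay away from the origin. It therefore defines a bundle of algebras $\mathcal A$ of rank $n$, with $H^i(\mathcal A(m))=H^i(X,mL)$.

The surface $\widetilde X=\operatorname{Spec}R/(y-1)$ is a $\mu_e$-cover of $X\cap\{y\neq0\}$, étale in codimension $1$. So it has canonical singularities.

**Proposition 2.1.** *There is a decomposition*
$$\mathcal A=\mathcal O\oplus V(-e-1)\oplus\mathcal O(-2e-2),$$
*where $V$ carries a nondegenerate symmetric form with values in $\mathcal O$, and*
$$H^0(V(-1))=0,\qquad H^1(V)=0,\qquad h^1(V(-1))=q .$$

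*Proof.* Since $K_X-\varphi^*K_W\sim(2e+2)L$, duality gives a map $\lambda:\mathcal A\to\mathcal O(-2e-2)$ for which the form $\lambda(ab)$ is nondegenerate. Write $\frac1n\operatorname{Tr}=\lambda(z\,\cdot)$ with $z\in R_{2e+2}$. Then $\lambda(z)=1$, and $\lambda(1)=0$ for degree reasons. So $1$ and $z$ span a nondegenerate subbundle. We define $V(-e-1)$ to be its orthogonal complement.

The first and third assertions follow from $H^i(\mathcal A(e))=H^i(K_X)$ and $p_g=\dim S_e$. The second follows from $H^1(K_X+L)=0$, which is Kawamata–Viehweg vanishing. ∎

**Lemma 2.2.** *Let $F$ be a direct summand of $V$.*

1) *We have $c_1(F)\le\operatorname{rk}F$.*

2) *If $F\simeq F^\vee$, then $H^1(F|_\Lambda)=0$ and*
$$h^0(F)+h^1(F(-1))=h^0(F|_\Lambda)=\tfrac12(\operatorname{rk}F+r(F)).$$

3) *If $F$ has rank at most $2$ and carries a nondegenerate symmetric form, then $F$ is trivial.*

*Proof.* 1) We have $H^0(V(-2))=0$ and $H^1(V(-e-2))=H^1(V)^\vee=0$. So $F(-2)$ has no sections on the curve $\{y=0\}\simeq\mathbf P^1$.

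2) By duality $H^2(F)=H^2(F(-1))=0$. Now use the sequence $0\to F(-1)\to F\to F|_\Lambda\to0$. The splitting type of $F|_\Lambda$ is symmetric, and $\chi(\mathcal O_\Lambda(b)\oplus\mathcal O_\Lambda(-b))$ equals $2$ if $e\mid b$ and $1$ otherwise.

3) Rank $1$ is clear. In rank $2$ the isotropic lines form an étale double cover of $\mathbf A^3\setminus\{0\}$, which is trivial. Hence $F=\mathcal O(b)\oplus\mathcal O(-b)$, and $H^0(F(-1))=0$ gives $b=0$. ∎

Now let $\varphi$ be Galois with group $G$. Then $G$ acts on $H^0(K_X)$ through a character $\varepsilon$, and on $z$ through $\varepsilon^{-1}$. Put $G_0=\ker\varepsilon$.

We have $V=\bigoplus\rho\otimes V_\rho$, summed over the irreducible representations $\rho\ne1,\varepsilon^{-1}$. Here $\operatorname{rk}V_\rho=\dim\rho$, and $V_\rho$ is dual to $V_{\rho^\vee\otimes\varepsilon^{-1}}$.

**Lemma 2.3.** *The inertia groups of the ramification curves generate $G$, and $\varepsilon$ is injective on each of them. If $N\subset G_0$ is normal in $G$, then $X\to X/N$ is étale in codimension $1$ and $X/N\to W$ is a Galois canonical cover.*

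*Proof.* The first claim holds because $W\setminus\{w\}$ is simply connected. At a general point of a ramification curve some canonical form does not vanish, and inertia acts faithfully on it. Thus $N$ meets every inertia group trivially. The canonical forms then descend to $X/N$ and generate its canonical sheaf. So $X/N$ is Gorenstein, hence has canonical singularities, and its $p_g$ is $e+2$. ∎

**Lemma 2.4.** *Let $g\in G_0$ have order $m>1$. Assume that all generators of $\langle g\rangle$ have the same trace $\tau$ on $H^1(\mathcal O_X)$. Put $\psi(m)=m\prod_{p\mid m}(1+1/p)$. On the minimal resolution of $X$, the number of fixed points of $g$ and its trace on $H^{1,1}$ are*
$$\nu=\frac{12(e+3-\tau)}{\psi(m)},\qquad \operatorname{tr}(g\mid H^{1,1})=\nu-2(e+3)+4\tau .$$

*Proof.* At a fixed point $g$ preserves a nonvanishing $2$-form. So its eigenvalues there are $\zeta^{\pm1}$, with $\zeta$ a primitive $m$-th root of unity. The holomorphic Lefschetz formula gives $\sum|1-\zeta|^{-2}=e+3-\tau$.

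Average this over the generators of $\langle g\rangle$. The mean of $|1-\zeta|^{-2}$ over the primitive roots is $\psi(m)/12$, by Möbius inversion of $\sum_{\zeta^m=1,\,\zeta\ne1}|1-\zeta|^{-2}=(m^2-1)/12$. This gives $\nu$. The second equality is the topological Lefschetz formula. ∎

Recall also that $h^{1,1}=10\chi(\mathcal O_X)-K_X^2+2q$.

## 3. Canonical covers: split case

**Theorem 3.1.** *If $n\le4$, or if $\varphi$ is Galois with abelian group, then $V$ is trivial. If $V$ is trivial, then $X$ is regular and is as in 1), 2) or 3) of the Theorem. In case 3), $\mu_2$ acts freely on $\widetilde X$.*

*Proof.* For $n\le4$ apply Lemma 2.2, 3). In the abelian case $V$ is a self-dual sum of line bundles with $H^0(V(-1))=0$, so it is trivial.

Suppose that $V$ is trivial. Then $q=0$, and $R$ is free over $S$ with basis $1,u_1,\dots,u_{n-2},z$, where $\deg u_j=e+1$. In $R/(x_0,x_1,y)$ the products $u_ju_k$ are multiples of $z$ and define a nondegenerate quadratic form. Consequently:

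- for $n=2$, $R$ is defined by $z^2=f$, of degree $4e+4$;
- for $n=3$, $R$ is generated over $S$ by $u_1$, with one relation of degree $3e+3$;
- for $n\ge4$, $R$ is generated over $S$ by the $u_j$, with relations of degree $2e+2$, and there are two relations when $n=4$.

Set $y=1$. The variables $x_j,u_j$ have degree $\equiv1\pmod e$. If $n=2$ and $e\ge5$, then $f$ vanishes to order at least $4$ at the origin. If $n=3$ and $e\ge4$, then $\widetilde X$ has a triple point. Neither is canonical.

Let $n\ge4$. The relations have no linear terms. If the origin lay on $\widetilde X$, it would have embedding dimension $n\ge4$, which is impossible. So some relation has a constant term. This forces $e=2$, and $\mu_2$, acting as $-1$, acts freely on $\widetilde X$. Therefore $r(\mathcal A)=n/2$. The invariant part of the fiber is spanned by $1$ and $z$, so $n=4$. ∎

The converse for 1)–3) is adjunction. Decomposing $R$ into characters, we find that the abelian covers are
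$$z^2=f;\qquad u_1^3=f;\qquad u_1^2=f_1,\ u_2^2=f_2;\qquad u_1^2=gu_2,\ u_2^2=f .\tag{3.2}$$
Their groups are $\mathbf Z_2,\mathbf Z_3,\mathbf Z_2^2,\mathbf Z_4$. In the last case $\varepsilon$ is faithful by Lemma 2.3, $\deg g=3$ and $f(w)\ne0$. For general forms, and $e$ in the stated ranges, these surfaces have canonical singularities by Bertini's theorem and inspection at the vertex.

**Remark 3.3.** The last two types in (3.2) are the covers of [GP2]. Case 4.2) of the arXiv version of that paper does not give canonical covers. Its summand $\mathcal O_Y(-C_0-f)$ contributes two additional canonical forms.

## 4. Galois canonical covers: non-abelian case

Let $G$ be non-abelian, with commutator subgroup $G'\subset G_0$. Lemma 2.3 and Theorem 3.1, applied to $X/G'$, give
$$|G/G'|\ge2,\qquad |G/G'|+e\le6 .$$
In particular $e\le4$, and $H^1(\mathcal O_X)$ contains no one-dimensional representation of $G$.

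By (1.4), $n$ is at most $22$, $18$, $15$ for $e=2,3,4$ respectively. Also by (1.4), $q\le2$ if $n\ge10$, and $q\le1$, hence $q=0$, if $n\ge14$.

We begin with $S_3$, which is needed for the other groups.

**Theorem 4.1.** *The canonical covers with group $S_3$ are those in 4) and 5) of the Theorem. If $e=2$, then $\mathbf Z_3\subset S_3$ fixes no point over $w$.*

*Proof.* Let $F=V_\rho$, where $\rho$ is the standard representation. Then $F$ is self-dual of rank $2$, and $q=2h^1(F(-1))$.

The quotient $T$ of $X$ by a transposition is a triple cover of $W$ with trace zero module $F(-e-1)$. It is given by some $\Phi\in H^0(\operatorname{Sym}^3F(e+1))$. Inertia groups have order $2$, so the discriminant of $\Phi$ is the admissible form $f$ with $X/\mathbf Z_3=X_f$.

Since $f$ has no point of multiplicity $\ge4$, the section $\Phi$ vanishes nowhere. If $r(F)=2$, then $\mu_e$ would have no invariants in the fiber of $\operatorname{Sym}^3F(e+1)$ at the origin, and $\Phi$ would vanish there. So $r(F)=0$, and Lemma 2.2 gives
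$$h^0(F)+h^1(F(-1))=h^0(F|_\Lambda)=1 .$$

If $e=2$, the coefficients of $\Phi$ are even functions on the vertex chart. If $\mathbf Z_3$ fixed a point over $w$, then $\Phi$ would be a cube at the origin. Its discriminant would then vanish there to order at least $4$. This proves the last assertion.

*Case 1: $h^0(F)=1$, so $q=0$.* The section has isolated zeros because $H^0(F(-1))=0$. It gives a sequence
$$0\to\mathcal O\to F\to\mathcal I_Z\to0 .$$
From $H^1(F(-1))=0$ we get $H^0(\mathcal O_Z(-1))=0$. Hence $Z$ is supported at the vertex, and its ideal in the vertex chart contains $(x_0,x_1)^{e-1}$.

This ideal is generated by two functions of $\mu_e$-weights $a$ and $e-a$, with $1\le a\le e/2$. By Nakayama's lemma it is generated by their homogeneous parts $h_a,h_{e-a}$ of degrees $a,e-a$. Lifting the Koszul resolution, we obtain
$$0\to\mathcal O(-e)\to\mathcal O\oplus\mathcal O(-a)\oplus\mathcal O(a-e)\to F\to0 .\tag{4.1.1}$$
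The first component of the left-hand map does not vanish at $w$, so we may take it to be $y$. Thus $F$ has generators $\xi_0,\xi_1,\xi_2$ of degrees $0,a,e-a$, with the relation $y\xi_0=h_{e-a}\xi_1+h_a\xi_2$. Since $H^1$ of line bundles vanishes, $\Phi$ lifts to a cubic form in the $\xi_j$.

If $a=2$, then $e=4$, and cubic monomials in $\xi_1,\xi_2$ have degree $6>5$. Then $\Phi$ vanishes at the vertex, which is impossible. So $a=1$, and after changing coordinates and generators, $h_1=x_1$ and $h_{e-1}=x_0^{e-1}$.

If $e=4$, then $\deg\xi_2^2=6$, so $\Phi\in(\xi_0,\xi_1)^2$. Then $T$ is singular along the curve $x_1=\xi_0=\xi_1=0$, contradicting normality. Hence $e\le3$ and we are in case 4).

*Case 2: $h^1(F(-1))=1$, so $q=2$.* Here $q(T)=1$. Let $T\to E$ be the Albanese map.

The preimage in $T$ of a general ruling is irreducible, since otherwise $f=0$ would consist of rulings. Its arithmetic genus is $h^1(F(-e-1)|_\Lambda)=h^0(F|_\Lambda)=1$. The preimage of every ruling has a reduced component, because inertia groups have order $2$. By (1.6), the normalization of the preimage of a general ruling therefore maps isomorphically onto $E$.

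The fibers of $T\to W$ define a morphism $W\to\operatorname{Sym}^3E$. Since $W$ is rational, its image lies in one linear system $|D|=\check{\mathbf P}^2$, and we embed $E$ in $\mathbf P^2$ by $|D|$. The resulting morphism $\pi:W\to\check{\mathbf P}^2$ is nonconstant, hence finite. It maps a general ruling isomorphically onto a line. So it is given by three forms of degree $e$, and it maps every ruling onto a line.

The surface $T$ is birational over $W$ to the pullback of the incidence cover. That cover is branched along the dual sextic $E^\vee$. Thus $\pi^*E^\vee$ has equation $fh^2$, with $\deg h=e-2$. The form $h$ does not involve $y$, and no ruling maps into $E^\vee$. So $h$ is constant, $e=2$, and we are in case 5).

*The converse.* Suppose that the discriminant $f$ is admissible. Then the triple cover is normal, and its Galois closure is étale over $X_f$ in codimension $1$. By Lemma 1.3 it suffices to check that $H^0(F(-1))=0$.

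In case 4), sequence (4.1.1) gives $H^0(F(-1))=H^1(F(-1))=0$. In case 5), the incidence cover has trace zero module $\Omega^1_{\check{\mathbf P}^2}$. So $F(-1)$ is the kernel of $(x_0^2,x_1^2,y):\mathcal O^3\to\mathcal O(2)$, which has $h^0=0$ and $h^1=1$. ∎

**Theorem 4.2.** *The group $G$ is $S_3$, $D_5$ or $D_6$. If $G=D_6$, then $G_0$ is cyclic.*

*Proof.* The other non-abelian groups of order at most $22$ with $|G/G'|\le4$ are:

- the groups of order $8$, and three groups of order $16$;
- $A_4$;
- the dicyclic groups of orders $12$ and $20$;
- $D_7$, $D_9$, $D_{10}$, $D_{11}$ and $\mathbf Z_7\rtimes\mathbf Z_3$;
- $\mathbf Z_3^2\rtimes\mathbf Z_2$, with $\mathbf Z_2$ acting by $-1$;
- the Frobenius group $\mathbf Z_5\rtimes\mathbf Z_4$.

Recall that $e=2$ whenever $|G/G'|=4$.

*Step 1: orders $8$ and $16$.* By Lemma 2.3 we may divide a group of order $16$ by a central subgroup of order $2$ contained in $G'$. So assume $n=8$. Then $V=\mathcal O^2\oplus F^2$, with $F$ self-dual of rank $2$. Hence $r(F)\in\{0,2\}$ and $r(\mathcal A)\in\{6,2\}$. But $\mu_2$ acts freely on $\widetilde X/G'$ by Theorem 3.1, hence on $\widetilde X$. So $r(\mathcal A)=4$, a contradiction.

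*Step 2: $A_4$.* Let $F$ be the rank $3$ bundle attached to the three-dimensional representation. It carries a nondegenerate form, which is symmetric because the rank is odd. From $3h^1(F(-1))=q\le2$ and Lemma 2.2 we get $h^0(F)\ge2$.

Two linearly independent sections of $F$ are generically independent, since $H^0(F(-1))=0$. They cannot span an isotropic plane. So some section has nonzero constant square, and it splits off a trivial summand. Its orthogonal complement is trivial by Lemma 2.2, 3). Then $V$ is trivial, contradicting Theorem 3.1.

*Step 3: the dicyclic groups of order $4p$, and $D_{2p}$ with $G_0$ dihedral $(p=3,5)$.* In these cases the center $C$ has order $2$ and $G/C=D_p$. By Lemma 2.3, the inertia groups other than $C$ all have the same image in $G/G'$. By (3.2), $X/C\to W$ is therefore branched exactly along a curve of degree $6$, with inertia of order $2$.

The algebra of $X/C$ thus has $c_1=-3p$. It equals $\mathcal O\oplus\mathcal O(-3)\oplus F(-3)$, where $F$ is a summand of $V$ of rank $2p-2$. Then $c_1(F)=3p-3>\operatorname{rk}F$, contradicting Lemma 2.2, 1).

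*Step 4: $G_0$ contains an element $g$ of order $m=7,9,10$ or $11$.* This disposes of $D_7$, $D_9$, $D_{11}$, $\mathbf Z_7\rtimes\mathbf Z_3$ and the remaining case of $D_{10}$. Here $q=0$, and we apply Lemma 2.4.

The number $\nu$ is not an integer if $m=10$ (where $e=2$), or if $m=7$ and $e\ne3$. In the other cases, the sum of the traces of the elements of $\langle g\rangle$ on $H^{1,1}$ is
$$18-6\cdot3\quad(m=7),\qquad 18-12e\quad(m=9),\qquad 6-10\cdot5\quad(m=11).$$
None of these is positive, although the canonical class is invariant.

*Step 5: $\mathbf Z_3^2\rtimes\mathbf Z_2$.* Let $P\in X$ lie over $w$, and suppose that $P$ is smooth. Its stabilizer either lies in $G_0$ or is generated by involutions. In the first case it is a subgroup of odd order of $SL_2$. In the second it is generated by reflections. In neither case is the quotient a cone over a rational normal curve of degree $e\ge2$. So all points over $w$ are singular.

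Now (1.4) gives $e=2$ and shows that there are at most $8$ such points. Hence some $g$ of order $3$ fixes $P$. Dividing by a subgroup of order $3$ other than $\langle g\rangle$, we contradict the last assertion of Theorem 4.1.

*Step 6: $\mathbf Z_5\rtimes\mathbf Z_4$.* By (1.4), $X$ has at most $4$ singular points. By (3.2), a point of $X/G'$ over $f=g=0$ is singular and is fixed by $\mathbf Z_4$. The points of $X$ above it have stabilizer $\mathbf Z_4$ or $G$.

A point stabilizer on a surface with quotient singularities is a quotient of a finite subgroup of $GL_2$. Since $G$ has trivial center, it would then be a quotient of a finite subgroup of $PGL_2$, which it is not. So the stabilizer is $\mathbf Z_4$, and $X$ has five singular points above the given one. This is a contradiction. ∎

**Theorem 4.3.** *The canonical covers with groups $D_5$ and $D_6$ are those in 6) and 7) of the Theorem.*

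*Proof.* Let $G=D_5$. If $q=2$, an element of order $5$ would have irrational trace on $H^1(X,\mathbf Q)$. So $q=0$.

By Lemma 2.3, $X\to X/\mathbf Z_5=X_f$ is étale in codimension $1$. It can be branched only at points of type $A_{5k-1}$, since the local fundamental groups of the other canonical singularities have no quotient $\mathbf Z_5$. Such a point gives $k$ fixed points on the minimal resolution of $X$. Lemma 2.4 then yields $\sum k_j=2e+6$.

Conversely, take a regular cover of this kind. The involution of $X_f$ acts as $-1$ on torsion divisor classes, because $\operatorname{Cl}W=\mathbf Z$. So $X\to W$ is dihedral. By the holomorphic Lefschetz formula, the traces on $H^2(\mathcal O_X)$ of the four nontrivial elements of $\mathbf Z_5$ add up to $4(e+2)$. The invariant part has dimension $e+2$. Hence $p_g(X)=e+2$, and Lemma 1.3 applies.

Now let $G=D_6$, so that $e=2$ and $G_0=\langle g\rangle\simeq\mathbf Z_6$. Suppose that $q=2$. Then $h^{1,1}=10$. On $H^1(\mathcal O_X)$ the element $g$ has trace $\pm1$ and $g^4$ has trace $-1$. By Lemma 2.4, the traces of $g^3$, $g^4$ and $g$ on $H^{1,1}$ are $10$, $4$ and $-5\pm3$. The first value says that $g^3$ acts trivially, so the other two should be equal. Hence $q=0$.

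Consequently $X/\langle g^3\rangle$ is as in 4), and $X/G'$ is given by $u_1^2=f_1$, $u_2^2=f_2$. So $f=f_1f_2$, and $X$ is obtained by adjoining $u_1$.

Conversely, any such construction gives a $D_6$-cover which is étale over $X_f$ in codimension $1$. Additional canonical forms could only lie in the faithful two-dimensional representation. They exist exactly when $R_2$ contains a nonzero element $hu_1$, with $h$ a rational section of $\mathcal O_T(-1)$. On $T$ the divisor of $f_1$ is $2\Gamma$ plus a reduced curve. So $hu_1$ is regular if and only if $\operatorname{div}h+\Gamma\ge0$. This is the condition stated in 7). ∎

## 5. Examples

It remains to realize the non-abelian entries of the table.

**Proposition 5.1.** *There are covers of type 5), and covers of type 4) with $e=3$.*

*Proof.* For 5), choose the two branch lines of $W\to\check{\mathbf P}^2$ general with respect to $E^\vee$. Then the curve $f=0$ misses $w$, and its only singularities are $18$ ordinary cusps.

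For 4), take $\Phi$ general. Where $x_1\ne0$, the available cubic forms generate $\operatorname{Sym}^3F(4)$. By transversality, $f=0$ has only ordinary cusps there.

On the line $x_1=0$, $x_0=1$ we have
$$\Phi=\xi_0\big(c\xi_2^2+g_2(y)\xi_0\xi_2+g_3(y)\xi_0^2\big),$$
with $c\neq0$ and $g_j$ general of degree $j$. The discriminant $c^2(g_2^2-4cg_3)$ has simple roots.

Finally, let $c'$ be the coefficient of $\xi_1^2\xi_2$ in $\Phi$. At the origin of the vertex chart, $f=-4cc'^3x_1+\cdots$. So $f$ is admissible. ∎

**Proposition 5.2.** *There are covers of type 7), and hence covers of type 4) with $e=2$.*

*Proof.* For $e=2$, setting $\xi_0=1$ identifies an open part of $T$ with the complement of the line $x_0=x_1=0$ in a cubic surface. Take
$$\Sigma:\ (a+d)(ad-3bc)+2b^3+2c^3=0,$$
with $x_0=c$, $x_1=a-d$, $\xi_1=3b$ and $\xi_2=a$. Put $P=27x_0^3$ and $\eta=3y-x_1^2$. Eliminating $b,c,d$ gives
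$$P(2a-x_1)(a^2-y)+\tfrac2{27}P^2+2(y-x_1a)^3=0 .$$
The discriminant of this cubic in $a$ is $-\frac4{27}P^2f_1f_2$, where
$$f_1=(P+3x_1\eta+2x_1^3)^2-(\eta+2x_1^2)^3,\qquad f_2=4P^2-2x_1^3P-(\eta+x_1^2)(2\eta-x_1^2)^2 .$$
Since $f$ has degree $12$ and is symmetric in the choice of basis of $F$ up to the factor $x_0^6$, we may take $f=f_1f_2$.

Both curves miss $w$ and are smooth along $x_1=0$. In the chart $x_1=1$, the curve $f_1=0$ is singular only where $(P,\eta)$ is $(4,-2)$ or $(0,2)$. The curve $f_2=0$ is singular only at $(0,\frac12)$. These are double points, and none of them lies on the other curve. So $f=0$ has only double points.

The twisted cubic $(a,b,c,d)=(1,t,t^2,t^3)$ lies on $\Sigma$. The derivation $3x_0(\partial_a+\partial_d)-x_1\partial_b$ kills $x_0,x_1,y$, and along the twisted cubic it also kills the equation of $\Sigma$. So this curve lies in the ramification locus. Its image satisfies $f_1=0$, and $x_1/x_0$ has degree $3$ on it. Hence $f_1$ is irreducible, $f$ is reduced and therefore admissible, and $\Gamma$ is the twisted cubic.

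The surface $\Sigma$ meets the line $x_0=x_1=0$ in three smooth points, so it is normal. A section of $\mathcal O_T(\Gamma)(-1)$ would make $\Gamma$ linearly equivalent to a plane section of $\Sigma$ plus an effective divisor of degree $0$. Then $\Gamma$ would be a plane curve, which it is not. ∎

A $D_5$-cover gives a $5$-torsion section in the Jacobians of the genus $2$ pencil of $X_f$. The identities in the next lemma are a homogeneous form of Elkies's normal form for genus $2$ curves with a $5$-torsion point.

**Lemma 5.3.** *Let $2\le e\le4$, and let $\alpha,\beta\in\mathbf C[x_0,x_1]$ be coprime of degree $e+1$. Let $U_1,U_2,l_1,l_2\in S_{2e+2}$, where $U_1,U_2$ are quadratic in $y$ with coprime leading coefficients. Assume that*
$$l_1l_2=\beta^2U_1-\alpha^2U_2,\qquad \alpha\mid l_1^2-\beta^2U_2,\qquad\beta\mid l_2^2-\alpha^2U_1 .\tag{5.3.1}$$
*Then*
$$C_1=\frac{U_1l_1+U_2l_2}{2\beta},\qquad C_2=\frac{U_2l_2-U_1l_1}{2\alpha},\qquad f=\frac{C_1^2-U_1^2U_2}{\alpha^2}=\frac{C_2^2-U_1U_2^2}{\beta^2}$$
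*are polynomials. Suppose also that $f=\ell y^5+(\text{lower powers of }y)$, and that $\ell\neq0$ and $\operatorname{Res}_y(U_1,U_2)$ are squarefree. Then $W$ has a canonical cover with group $D_5$.*

*Proof.* By (5.3.1), $\alpha^2(U_1l_1+U_2l_2)$ is divisible by $\beta$, and $\beta^2(U_2l_2-U_1l_1)$ is divisible by $\alpha$. Also $\beta^2C_1^2-\alpha^2C_2^2=U_1U_2l_1l_2$. The first assertion follows.

*Step 1: $f$ is admissible.* The resultant has degree $4e+8$, so at least $2e+6$ of its zeros are not zeros of $\alpha\beta$. Over each of them lies a point at which $U_1,U_2$ are local coordinates. By (5.3.1), exactly one of $l_1,l_2$ vanishes at that point.

Say $l_1\ne0$; the other case is symmetric. Then $C_1=(\text{unit})U_1+(\text{unit})U_2^2$, so $C_1^2-U_1^2U_2$ has an $A_4$ singularity. Thus $f=0$ has at least $2e+6$ points of type $A_4$.

For a reduced curve, a singular point with Milnor number $\mu$ and multiplicity $m$ contributes at least $\mu+m-1$ to the order of the discriminant in $y$. So these points contribute at least $10e+30$.

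Suppose that $f$ had a square factor. That factor would be monic in $y$, and the $A_4$ points would lie on a squarefree factor of degree $3$ in $y$. The discriminant of the latter has degree $2e+16<10e+30$. So $f$ is reduced.

Regarded as a sextic in $y$, the form $f$ has discriminant of degree $10e+40$. A non-simple singularity has $\mu\ge9$ and $m\ge3$, so it would contribute at least $11$. The same holds if the ruling through it is a component, because such a ruling already contributes $10$. So there is no such singularity off the vertex. At the vertex the multiplicity of $f$ is $4-e\le2$.

*Step 2: the cover.* The resultant is squarefree, so $U_1U_2$ is squarefree and has no factor in $\mathbf C[x_0,x_1]$. On $X_f$ put $v_1=C_1+\alpha z$ and $v_2=C_2+\beta z$, and let a bar denote $z\mapsto-z$. Then
$$v_1\bar v_1=U_1^2U_2,\quad v_2\bar v_2=U_1U_2^2,\quad \beta v_1-\alpha v_2=U_1l_1,\quad\beta v_1+\alpha\bar v_2=U_2l_2 .$$
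Over a component of $U_1=0$, the elements $v_1,v_2$ vanish on the same sheet, with orders $2,1$. Over a component of $U_2=0$, they vanish on opposite sheets, with orders $1,2$. If such a component lies in $f=0$, the orders are the same.

It follows that the divisor of $h=v_1^2v_2/U_2^2$ is five times an effective divisor. Moreover $h\bar h=U_1^5$. The element $h$ is not a fifth power, because a fifth root would have degree $e+1$, hence lie in $S$, and $U_1$ would be a square.

Adjoining $u_1=h^{1/5}$ therefore gives a $D_5$-cover $X\to W$, étale over $X_f$ in codimension $1$. By the orders just computed,
$$u_1,\qquad u_4=U_1/u_1,\qquad u_3=v_1/u_1^2,\qquad u_2=U_2/u_3$$
are regular. They have degree $e+1$ and lie in the four nontrivial eigensheaves of $\mathbf Z_5$.

*Step 3: $p_g$.* Each of these eigensheaves is a torsion divisorial sheaf on $X_f$. Its direct image is thus $F(-e-1)$, with $F$ of rank $2$ and $\det F=\mathcal O$. The section $u_j$ of $F$ has isolated zeros, since its norm $U_1$ or $U_2$ is squarefree. So $F$ is an extension of an ideal sheaf by $\mathcal O$, and $H^0(F(-1))=0$. Hence $p_g(X)=e+2$, and Lemma 1.3 applies. ∎

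We reduce (5.3.1) to equations in one variable $x=x_1/x_0$. Consider Laurent polynomials with exponents in the following ranges:

| $s_1$ | $s_2$ | $r_1$ | $p_1$ | $t$ | $p_2$ | $r_2$ |
|---|---|---|---|---|---|---|
| $[-2,1]$ | $[-1,2]$ | $[-4,-2]$ | $[-3,-1]$ | $[-1,1]$ | $[1,3]$ | $[2,4]$ |

We require that $x^{-2}$ occurs in $s_1$, that $x^2$ occurs in $s_2$, and that
$$s_1^2+s_2^2=r_1+r_2+2(p_1-p_2),\qquad s_1^2-s_1s_2-s_2^2=t+r_1-r_2+3(p_1+p_2),\tag{A}$$
$$t^2=5r_1r_2+20p_1p_2 .\tag{B}$$
Put $a=2s_1-s_2$, $b=s_1+2s_2$ and $\ell=\gcd(x^2s_1,xs_2)$. Define
$$\Delta=x^{11}\,ab\,(br_1-ap_1)(ar_2-bp_2)/\ell^4 .$$

**Lemma 5.4.** *Suppose that $\ell$ is squarefree of degree $4-e\le2$, and that $\Delta$ is squarefree of degree $4e+6$ with $\Delta(0)\ne0$. Then $S(0,e)$ has a canonical cover with group $D_5$.*

*Proof.* Put
$$k_1=t+10p_2-5r_2,\qquad k_2=t+10p_1+5r_1,\qquad d=k_1-b(a-b)=k_2-a(a+b),$$
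where the last equality follows from (A). At a root of $\ell$, equations (A) turn (B) into $d^2=0$. So $\ell$ divides $d$, $k_1$ and $k_2$.

Write $d=d_1+d_2$, where both terms are divisible by $\ell$, the exponents of $d_1$ are at most $2$, and those of $d_2$ are at least $-2$. For a variable $Y$, set $Y_1=Y+d_1/2$ and $Y_2=Y-d_2/2$, and define
$$\hat U_1=Y_1^2-\tfrac14b(br_1+4ap_1),\qquad \hat U_2=Y_2^2-\tfrac14a(ar_2+4bp_2),$$
$$\hat l_1=(b-a)Y_2+\tfrac12ak_1,\qquad \hat l_2=(a+b)Y_1+\tfrac12bk_2 .$$
Expanding and using (A), we get
$$4(\hat l_1\hat l_2-b^2\hat U_1+a^2\hat U_2)=(a^2+2ab-b^2)(t^2-5r_1r_2-20p_1p_2).$$
The right-hand side vanishes by (B).

Homogenize $\ell$, and put $\omega=x_0x_1$ and $Y=\ell y/\omega^2$. Define
$$\alpha=\frac{x_1\omega^2a}{\ell},\qquad \beta=\frac{x_0\omega^2b}{\ell},$$
$$U_1=\frac{x_1^2\omega^4\hat U_1}{\ell^2},\quad U_2=\frac{x_0^2\omega^4\hat U_2}{\ell^2},\quad l_1=\frac{x_0^2\omega^4\hat l_1}{\ell^2},\quad l_2=\frac{x_1^2\omega^4\hat l_2}{\ell^2}.$$
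Away from $\omega=0$ these are regular, and (5.3.1) is clear from the formulas.

At $x=0$ we have $Y_2=O(x^{-2})$, $k_1=O(x^{-1})$ and $a-2b=O(x^{-1})$. Hence
$$\hat U_2=Y_2^2+O(x^{-3}),\qquad\hat l_1=-bY_2+O(x^{-3}),\qquad \hat l_2=O(x^{-6}).$$
It follows that $\hat U_1=(\hat l_1\hat l_2+a^2\hat U_2)/b^2=O(x^{-6})$ and $\hat l_1^2-b^2\hat U_2=O(x^{-7})$. This gives regularity and (5.3.1) along $x_1=0$. The line $x_0=0$ is symmetric.

The leading coefficients of $U_1,U_2$ in $y$ are $x_1^2,x_0^2$. From
$$\frac{\hat U_1\hat l_1+\hat U_2\hat l_2}{2b}=Y_2^3+\Big(d+\frac{a^2}2\Big)Y_2^2+\cdots$$
we obtain $f=\ell y^5+\cdots$.

Finally, by (A) and (B), the resultants of $\hat U_2$ with $\hat l_1$ and with $\hat l_2$ are $ab^2(ar_2-bp_2)$ and $b^3(br_1-ap_1)$. Since $b^2\hat U_1\equiv\hat l_1\hat l_2\pmod{\hat U_2}$, the form $\operatorname{Res}_y(U_1,U_2)$ is $\omega$ times the homogenization of $\Delta$. So Lemma 5.3 applies. ∎

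**Proposition 5.5.** *There are canonical covers with group $D_5$ for $e=2$, $3$ and $4$.*

*Proof.* We give solutions of (A) and (B) as in Lemma 5.4. Squarefreeness is checked in each case by Euclid's algorithm.

*The case $e=3$.* Take
$$s_1=-\frac{(x-1)(x+2)}{x^2},\qquad s_2=\frac{(x-1)(x+1)^2}{x},\qquad t=-\frac{10}x,$$
$$r_1=\frac{4-8x}{x^4},\qquad r_2=x^2(1+x)^2,\qquad p_1=\frac{2-x+2x^2}{x^3},\qquad p_2=x(2+x).$$
Then (A) and (B) hold, $\ell=x-1$, and $\Delta$ is the squarefree product of
$$x^3+2x^2+3x+4,\qquad 2x^3+4x^2+x-2,$$
$$2x^6+3x^5-10x^4-15x^3+10x^2+28x-8,\qquad x^6+4x^5+10x^4+20x^3+20x^2+4x-4 .$$

*A symmetric family.* For the other two cases let $i^2=-1$, and put
$$s_1=x^{-2}+c_1x^{-1}+c_2+c_3x,\qquad s_2(x)=is_1(1/x),$$
$$r_1=x^{-4}+\rho_1x^{-3}+\rho_2x^{-2},\qquad r_2(x)=-r_1(1/x),$$
$$p_1=\pi_3x^{-3}+\pi_2x^{-2}+\pi_1x^{-1},\qquad p_2(x)=p_1(1/x),\qquad t=t_0+t_1(x+x^{-1}).$$
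Equations (A) hold identically if
$$\rho_1=2c_1+2ic_3,\qquad\rho_2=c_1^2+2(1+i)c_2-5c_3^2+2ic_1c_3,$$
$$\pi_1=c_3+c_1c_2-c_2c_3,\qquad\pi_2=2c_3^2-ic_2-ic_1c_3,\qquad\pi_3=-ic_3,$$
$$t_0=2c_2^2+4c_1c_3-i(1+c_1^2+c_2^2+c_3^2),\qquad t_1=5c_2c_3-c_3-c_1c_2-i(c_1+c_1c_2+c_2c_3).$$
Equation (B) becomes three equations in $c_1,c_2,c_3$:
$$\begin{aligned}
&t_1^2+5\rho_2-20\pi_1\pi_3=0,\\
&2t_0t_1+5\rho_1(1+\rho_2)-20\pi_2(\pi_1+\pi_3)=0,\\
&t_0^2+2t_1^2+5(1+\rho_1^2+\rho_2^2)-20(\pi_1^2+\pi_2^2+\pi_3^2)=0 .
\end{aligned}\tag{5.5.1}$$

*The case $e=4$.* Modulo $29$, with $i=12$, the point $(c_1,c_2,c_3)=(11,0,5)$ gives
$$(\rho_1,\rho_2,\pi_1,\pi_2,\pi_3,t_0,t_1)=(-3,11,5,-1,-2,-7,8)$$
and solves (5.5.1). The Jacobian matrix at this point is
$$\begin{pmatrix}-4&16&3\\0&13&19\\10&8&0\end{pmatrix},$$
with determinant $10\ne0$. By Hensel's lemma the solution lifts to $\mathbf Z_{29}$, and we embed the field that it generates in $\mathbf C$.

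Modulo $29$ we have $\ell=1$. Up to a unit, $\Delta$ is the product of
$$2-9x-6x^3-12x^4,\qquad 1+16x+8x^2+9x^3+4x^4+15x^5-8x^6+2x^7$$
and their two reciprocal polynomials. This product is squarefree of degree $22$. So the hypotheses of Lemma 5.4 hold in characteristic $0$.

*The case $e=2$.* Choose $\theta$ with $\theta^4-2(1+i)\theta^2=5-12i$, and put
$$c_3=\frac{8-i}{5\theta},\qquad c_1=c_3-\theta,\qquad c_2=1-\theta c_3 .$$
Substitution shows that (5.5.1) holds. Here $s_1=(x+x^{-1}-\theta)(x^{-1}+c_3)$ and $\ell=x^2-\theta x+1$.

Reduce modulo a prime over $13$ at which $i=8$ and $\theta^2=5$, so that $c_3=0$. Then $\ell$ is squarefree. In the variable $\xi=\theta x$, the polynomial $\Delta$ becomes a unit times
$$(\xi^2+2)(2\xi^2-1)\,A(\xi)\,\xi^5A(5/\xi),\qquad A=1-2\xi-2\xi^2+7\xi^3+8\xi^4+8\xi^5 .$$
This is squarefree of degree $14$ and does not vanish at $0$. So Lemma 5.4 applies again. ∎

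Theorems 3.1, 4.1, 4.2 and 4.3, the equations (3.2), and Propositions 5.1, 5.2 and 5.5 together prove the Theorem of the Introduction.
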